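\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\gldim}{gl.dim}
\newcommand{\SubOG}{\Sub_G^{\cO}}
\newcommand{\Mack}[1]{#1\text{-}\mathrm{Mackey}^G_{\Q}}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{MainTheorem}{Theorem}
\renewcommand{\theMainTheorem}{\Alph{MainTheorem}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
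\theoremstyle{remark}
\newtheorem{example}[equation]{Example}

\title[Global dimension of rational incomplete Mackey functors]{A direct calculation of the global dimension of rational incomplete Mackey functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Barnes, Bohmann, Hill and K\k{e}dziorek determined the global dimension of the category of rational incomplete Mackey functors for a finite abelian group and a disk-like transfer system. We give a short proof of their formula, starting from the definitions. Both inequalities are read off from one explicit projective resolution, and neither a splitting of the category nor a comparison with incidence algebras is needed. The method also proves their conjecture that global dimension is monotone in the transfer system, for every finite group.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

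\subsection*{Background}
Rational Mackey functors for a finite group $G$ form a semisimple category, by work of Greenlees and May \cite{GM} and of Th\'evenaz and Webb \cite{TW}. Semisimplicity is lost when some transfer maps are omitted. A transfer system $\cO$ records which transfers remain, and the resulting objects are the $\cO$-Mackey functors of Blumberg and Hill \cite{BH}. The global dimension of their category measures the cost of the missing transfers.

Barnes, Bohmann, Hill and K\k{e}dziorek \cite{BBHK} calculated this dimension rationally when $G$ is abelian and $\cO$ is disk-like. Their argument begins with the splitting theorem of Barnes, Hill and K\k{e}dziorek \cite{BHK}, which replaces the category by a product of categories of coefficient systems. Each factor is compared with an incidence algebra through two quintessential localisations. A theorem of Igusa and Zacharia \cite{IZ} then turns the problem into one about the cohomology of intervals of subgroups. This is solved for $p$-groups, and the primes are assembled using Auslander's formula for the global dimension of a tensor product.

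\subsection*{Main results}
We reprove the main theorem of \cite{BBHK} without these reductions. The terms in the statement are recalled in Section~\ref{sec:definitions}.

\begin{MainTheorem}[{\cite[Theorem 6.12]{BBHK}}]\label{thm:A}
If $G$ is a finite abelian group and $\cO$ is a disk-like transfer system for $G$, then
\[
\gldim\big(\Mack{\cO}\big)=\max_{H\in\SubOG}\dim([H]^{\cO}).
\]
\end{MainTheorem}

The proof stays inside the category of $\cO$-Mackey functors. Counting spans shows that the basic projective objects are nested like the subgroups which index them. Any family of subgroups that is closed under intersection therefore gives a projective resolution. The family generated by the maximal subgroups yields the upper bound, and a Boolean family yields the lower bound. Apart from elementary homological algebra, we use only the Yoneda lemma, Maschke's theorem and the structure theorem for finite abelian groups.

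One step of the proof extends to all finite groups. It gives the following result, which was proved in \cite{BBHK} for abelian groups and disk-like transfer systems, and posed in general as \cite[Conjecture 8.1]{BBHK}.

\begin{MainTheorem}\label{thm:B}
If $\cO_1\le\cO_2$ are transfer systems for a finite group $G$, then
\[
\gldim\big(\Mack{\cO_2}\big)\le\gldim\big(\Mack{\cO_1}\big).
\]
The global dimension is zero precisely for the complete transfer system.
\end{MainTheorem}

Several ingredients have precedents. The roles of the Frattini subgroup and of a Boolean sublattice are taken from \cite[Section 6]{BBHK}. The operators $u_H$ below come from the incomplete Burnside ring, whose idempotents produce the splitting in \cite{BHK}. Building Mackey functors up from minimal subgroups goes back to \cite{TW}; for standard objects and filtrations in the complete case see Webb \cite{Webb} and Li \cite{Li}. Our resolution is a version of the bar resolution for a poset, and restricting it to intersections of maximal elements is the idea of Rota's crosscut theorem \cite{Rota}. Iyama and Marczinzik \cite[Theorem 2.2]{IM} give a related resolution over the incidence algebra of a lattice. None of these results is assumed in the proof of Theorem~\ref{thm:A}.

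\subsection*{Structure of the paper}
Section~\ref{sec:definitions} fixes notation. In Section~\ref{sec:resolutions} we construct the resolution, and in Section~\ref{sec:gldim} we use it to prove Theorem~\ref{thm:A}. Section~\ref{sec:monotone} proves Theorem~\ref{thm:B} and is not needed for the earlier sections.

\section{Definitions and inseparability}\label{sec:definitions}

\begin{definition}
A \emph{transfer system} $\cO$ for a finite group $G$ is a conjugation-invariant partial order $\to$ on the subgroups of $G$, refining inclusion, such that $K\to L$ and $J\le L$ imply $K\cap J\to J$. It is \emph{disk-like} if it is generated by arrows with target $G$. We write $\SubOG$ for the set of subgroups $H$ with $H\to G$.
\end{definition}

The set $\SubOG$ contains $G$. It is closed under intersection, because $H\cap H'\to H'\to G$ for any two members $H$ and $H'$.

\begin{definition}
A map $h$ of finite $G$-sets is \emph{admissible} if $\Stab(w)\to\Stab(h(w))$ for every point $w$ of its source. The category $\cA^{\cO}$ has the finite $G$-sets as objects. Its morphisms from $S$ to $T$ are the isomorphism classes of spans $S\leftarrow W\to T$ with admissible right leg, composed by pullback. A \emph{rational $\cO$-Mackey functor} is a product-preserving functor from $\cA^{\cO}$ to rational vector spaces. These functors form the abelian category $\Mack{\cO}$.
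\end{definition}

From now on ``Mackey functor'' means an object of this category. We abbreviate $M(G/K)$ to $M(K)$. The projection $G/K\to G/L$ gives a restriction $r^L_K\colon M(L)\to M(K)$ and, if $K\to L$, a transfer $t^L_K\colon M(K)\to M(L)$. Let $A_K$ be the rationalised functor represented by $G/K$. Thus $A_K(X)$ has a basis consisting of the classes of spans $G/K\leftarrow W\to G/X$ in $\cA^{\cO}$ with $W$ an orbit, and $\hom(A_K,M)\cong M(K)$ by the Yoneda lemma.

\emph{Until Section~\ref{sec:monotone} the group $G$ is abelian.} Translation by an element of $G$ is then an automorphism of every $G$-set, and commutes with all $G$-maps. Hence each $M(K)$ is a $\Q[G/K]$-module, and all structure maps and morphisms of Mackey functors are $G$-linear. Decomposing the pullback $G/L\times_{G/X}G/L$ into orbits gives
\begin{equation}\label{eq:norm}
r^X_L\,t^X_L=\sum_{x\in X/L}x\qquad\text{for }L\to X.
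\end{equation}

In \cite{BBHK} two subgroups are called \emph{inseparable} if they fix the same number of points of $G/H$ for every $H\in\SubOG$. As $G$ is abelian, this says that they are contained in the same members of $\SubOG$. Each inseparability class contains exactly one $H\in\SubOG$, namely the intersection of those members, and the class is denoted by $[H]^{\cO}$.

\begin{definition}
Let $\ell(B)$ denote the number of factors in a decomposition of a finite abelian group $B$ into non-trivial cyclic groups of prime-power order. The \emph{dimension} $\dim([H]^{\cO})$ is the largest value of $\ell(L/K)$ for subgroups $K\le L$ in $[H]^{\cO}$. The right-hand side of Theorem~\ref{thm:A} is therefore
\[
d(\cO)=\max\{\ell(L/K)\mid K\le L\text{ are inseparable}\}.
\]
\end{definition}

The disk-like hypothesis enters only through the following observation.

\begin{lemma}\label{lem:disk}
Suppose $\cO$ is disk-like and $K\le L$ are inseparable. If $K\to J$ and $J\le L$, then $J=K$.
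\end{lemma}

\begin{proof}
The pairs $(Y\cap H,Y)$, for $Y\le G$ and $H\in\SubOG$, form a transfer system, since $\SubOG$ contains $G$ and is closed under intersection. This system contains the generators of $\cO$, and so contains $\cO$. Hence $K=J\cap H$ for some $H\in\SubOG$. Now $K\le H$ forces $L\le H$ by inseparability, so $J\cap H=J$.
\end{proof}

\section{Standard Mackey functors and projective resolutions}\label{sec:resolutions}

Fix a subgroup $L$ and a $\Q[G/L]$-module $V$, of any dimension. For $K\le L$ put $P_K=A_K\otimes_{\Q[G]}V$. The Yoneda lemma gives
\begin{equation}\label{eq:yoneda}
\hom(P_K,M)\cong\hom_{\Q[G]}(V,M(K)).
\end{equation}
So $P_K$ is projective by Maschke's theorem, and a map out of $P_K$ is determined by its effect on $P_K(K)$. For $K\le K'\le L$, the restriction $r^{K'}_K$ is represented by a map $P_K\to P_{K'}$. We write $V_X$ for the coinvariants of $V$ under a subgroup $X$.

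\begin{lemma}\label{lem:values}
For every subgroup $X$ of $G$ we have
\[
P_K(X)\cong\bigoplus_{J\to X,\ J\le K}V_X,
\]
and the maps $P_K(X)\to P_{K'}(X)$ are the inclusions of summands.
\end{lemma}

\begin{proof}
A basis element of $A_K(X)$ is a span $G/K\leftarrow G/J\to G/X$ with $J\le K$ and $J\to X$. Given $J$, it is specified by the image of the identity coset in $G/K\times G/X$, up to diagonal translation. These basis elements thus form a copy of the $G$-set $G/KX$, generated by the span of the two projections. Since $K$ acts trivially on $V$, we have $\Q[G/KX]\otimes_{\Q[G]}V=V_X$. Finally, $A_K\to A_{K'}$ sends a span of projections to the span of projections with the same $J$.
\end{proof}

We may therefore regard every $P_K$ as a subfunctor of $P_L$. Define the \emph{standard} Mackey functor $\Delta(L,V)=P_L\big/\sum_{K<L}P_K$. Only the summand $J=L$ survives in this quotient, so
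\begin{equation}\label{eq:delta}
\Delta(L,V)(X)=\begin{cases}V_X&\text{if }L\to X,\\0&\text{otherwise.}\end{cases}
\end{equation}

\begin{lemma}\label{lem:filtration}
Every Mackey functor has a finite filtration whose quotients are standard.
\end{lemma}

\begin{proof}
Given $M\ne0$, choose $L$ minimal with $M(L)\neq0$ and take $V=M(L)$. The map $P_L\to M$ corresponding to the identity of $V$ kills $P_K$ for all $K<L$, by \eqref{eq:yoneda}. It therefore induces a map $\Delta(L,V)\to M$. At a subgroup $X$ with $L\to X$, this is the map $V_X\to M(X)$ induced by $t^X_L$. By \eqref{eq:norm}, its composite with $r^X_L$ is the norm $V_X\to V$, which is injective over $\Q$. Thus $\Delta(L,V)\to M$ is injective, and it is bijective at $L$. Its cokernel is non-zero at fewer subgroups than $M$ is, so we finish by induction.
\end{proof}

Now let $\cF$ be a set of subgroups of $L$ which contains $L$ and is closed under intersection. Define a complex of projectives by
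\[
C_n(\cF)=\bigoplus_{L=K_0>K_1>\dots>K_n}P_{K_n},\qquad
\partial=\sum_{i=1}^n(-1)^{i-1}\partial_i,
\]
where the sum is over chains in $\cF$ and $\partial_i$ deletes $K_i$ from a chain. On the corresponding summand, $\partial_i$ is the identity for $i<n$ and the inclusion $P_{K_n}\subseteq P_{K_{n-1}}$ for $i=n$.

\begin{lemma}\label{lem:resolution}
The complex $C_\bullet(\cF)$ is a projective resolution of $P_L\big/\sum_{K\in\cF\setminus\{L\}}P_K$.
\end{lemma}

\begin{proof}
The stated quotient is the cokernel of $C_1(\cF)\to C_0(\cF)$. Evaluate the complex at $X$. By Lemma~\ref{lem:values} it becomes a direct sum over the subgroups $J\le L$ with $J\to X$. The summand for $J$ is the augmented simplicial chain complex, with coefficients in $V_X$ and shifted up one degree, of the poset
\[
\{K\in\cF\mid J\le K<L\}.
\]
If this poset is empty, the summand is concentrated in degree zero. Otherwise the intersection of its members is a least element, so the poset is a cone and the summand is acyclic.
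\end{proof}

\section{The global dimension for an abelian group}\label{sec:gldim}

Theorem~\ref{thm:A} is the combination of the next two propositions.

\begin{proposition}\label{prop:upper}
For any transfer system $\cO$ on the abelian group $G$, we have $\gldim(\Mack{\cO})\le d(\cO)$.
\end{proposition}

\begin{proof}
Let $n>d(\cO)$. By Lemma~\ref{lem:filtration} and the long exact sequence, it is enough to show that $\Ext^n(\Delta,-)=0$ for $\Delta=\Delta(L,V)$. Let $\cF$ consist of $L$ and all intersections of maximal subgroups of $L$. Every proper subgroup of $L$ lies in a maximal one, so $C_\bullet(\cF)$ resolves $\Delta$.

Consider a chain $L=K_0>\dots>K_n$ in $\cF$. The group $L/K_n$ embeds in a product of groups of prime order, so it is itself such a product and $\ell(L/K_n)$ is its composition length. Hence $\ell(L/K_n)\ge n>d(\cO)$, and $K_n$ is not inseparable from $L$. In other words,
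\begin{equation}\label{eq:separate}
K_n\le H\quad\text{and}\quad L\not\le H\quad\text{for some }H\in\SubOG.
\end{equation}

For $H\in\SubOG$, consider the spans $T\leftarrow T\times G/H\to T$ formed by the projections. They commute with every morphism $S\leftarrow W\to T$ of $\cA^{\cO}$, as both composites are $S\leftarrow W\times G/H\to T$. After division by $|G:H|$ they define an endomorphism $u_H$ of each Mackey functor $M$, natural in $M$. The $G$-set $G/K\times G/H$ is a union of $|G:KH|$ copies of $G/(K\cap H)$, so on $M(K)$ we have
\[
u_H=\frac{1}{|K:K\cap H|}\,t^K_{K\cap H}\,r^K_{K\cap H}.
\]
If $K\le H$, then $u_H$ is the identity on $P_K(K)$, and hence on $P_K$. If $L\not\le H$, then $\Delta(L\cap H)=0$ by \eqref{eq:delta}, so $u_H$ is zero on $\Delta(L)$, and hence on the quotient $\Delta$ of $P_L$.

It follows that the natural endomorphism
\[
z=\prod_{H\in\SubOG,\ L\not\le H}(1-u_H)
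\]
is the identity on $\Delta$, while by \eqref{eq:separate} it is zero on every summand of $C_n(\cF)$. So the identity of $\Delta$ lifts to a chain map of its resolution which vanishes in degree $n$. Therefore $\Ext^n(\Delta,-)=0$.
\end{proof}

\begin{proposition}\label{prop:lower}
If $\cO$ is disk-like, then $\gldim(\Mack{\cO})\ge d(\cO)$.
\end{proposition}

\begin{proof}
Let $K\le L$ be inseparable, and write $L/K=Z_1\times\dots\times Z_n$ with $n=\ell(L/K)$ and each $Z_i$ non-trivial. Let $\cF$ consist of the preimages in $L$ of the $2^n$ subproducts. Take $V=\Q$, let $M$ be the Mackey functor resolved by $C_\bullet(\cF)$, and let $N=\Delta(K,\Q)$. We show that $\Ext^n(M,N)\ne0$.

By \eqref{eq:yoneda}, \eqref{eq:delta} and Lemma~\ref{lem:disk}, the space $\hom(P_J,N)$ is $\Q$ for $J=K$ and is zero for all other $J\in\cF$. Hence $\hom(C_j(\cF),N)$ is the space of $\Q$-valued functions on the chains $L=K_0>\dots>K_j=K$ in $\cF$. There are no such chains for $j>n$. For $j=n$ there is one chain $c_\sigma$ for each permutation $\sigma$ of $\{1,\dots,n\}$, obtained by removing the factors in the order $Z_{\sigma(1)},\dots,Z_{\sigma(n)}$. A coboundary in degree $n$ has the form
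\[
(\delta f)(c_\sigma)=\sum_{i=1}^{n-1}(-1)^{i-1}f(\partial_ic_\sigma).
\]
The chain $\partial_ic_\sigma$ is unchanged when $\sigma(i)$ and $\sigma(i+1)$ are interchanged. The terms of $\sum_\sigma\sgn(\sigma)(\delta f)(c_\sigma)$ therefore cancel in pairs. So a function which is non-zero on exactly one $c_\sigma$ is a cocycle but not a coboundary.
\end{proof}

For the trivial transfer system all subgroups are inseparable. Since $\ell$ does not increase on passing to a subquotient, we recover \cite[Corollary 6.8]{BBHK}.

\begin{corollary}
Rational coefficient systems for a finite abelian group $G$ have global dimension $\ell(G)$.
\end{corollary}

\begin{example}
Let $G=C_{pq}$ for distinct primes $p$ and $q$. The resolution of $\Delta(G,\Q)$ used in Proposition~\ref{prop:upper} is
\[
0\to P_e\oplus P_e\to P_{C_p}\oplus P_{C_q}\oplus P_e\to P_G.
\]
For the trivial transfer system, the alternating sum of Proposition~\ref{prop:lower} detects a class in degree two. If $\cO$ is generated by $e\to G$, then $z=1-u_e$ annihilates $P_e$, and the global dimension drops to one.
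\end{example}

\section{Monotonicity for arbitrary finite groups}\label{sec:monotone}

Now let $G$ be any finite group and $\cO$ any transfer system. Write $UN$ for the coefficient system underlying a Mackey functor $N$, that is, the contravariant functor on $G$-orbits obtained by forgetting the transfers. The proof of Lemma~\ref{lem:filtration} extends to give the following. Compare L\"uck \cite{Lueck} for injectivity in the presence of all transfers, and Mart\'inez-P\'erez and Nucinkis \cite{MPN} for the use of induction from coefficient systems.

\begin{proposition}\label{prop:injdim}
The objects $N$ and $UN$ have the same injective dimension.
\end{proposition}

\begin{proof}
The functor $U$ has a left adjoint $I$, given by left Kan extension. Sort the basis spans from an orbit $S$ to an orbit $T$ by the isomorphism class of their right leg $h\colon W\to T$. This identifies the vector space they span with $\bigoplus_h\Q[\Map_G(W,S)]_{\Aut(h)}$, naturally in $S$. Consequently $IF(T)=\bigoplus_hF(W)_{\Aut(h)}$, that is,
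\[
IF(X)=\bigoplus_{(J)}F(J)_{N_X(J)},
\]
where $J$ runs over representatives of the $X$-conjugacy classes of subgroups with $J\to X$. The summand for $J$ is the image of $F(J)$ under $t^X_J$. Maschke's theorem shows that $I$ is exact. As $U$ is also exact, we obtain
\begin{equation}\label{eq:ext}
\Ext^n(IF,N)\cong\Ext^n(F,UN).
\end{equation}

Given $M\neq0$, let $m$ be the least order of a subgroup at which $M$ is non-zero. Let $F\subseteq UM$ agree with $M$ on the subgroups of order $m$ and vanish elsewhere. The adjoint map $IF\to M$ is bijective at subgroups of order $m$, and we claim that it is injective everywhere. Suppose $J\to X$ and $J'\to X$, with $J$ and $J'$ of order $m$. By the double coset formula, $r^X_{J'}t^X_J$ is a sum of terms factoring through $M(J'\cap xJx^{-1})$ for $x\in X$, and these vanish unless $xJx^{-1}=J'$. So $r^X_{J'}t^X_J$ is zero if $J$ and $J'$ are not conjugate in $X$, and is the norm of $N_X(J)/J$ if $J=J'$. The norm is injective on coinvariants, which proves the claim.

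By induction, $M$ has a finite filtration with quotients $IF$, where each $F$ is supported on subgroups of a single order. Together with \eqref{eq:ext}, this shows that $\Ext^n(-,N)$ vanishes if and only if $\Ext^n(-,UN)$ does.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
An $\cO_2$-Mackey functor restricts to an $\cO_1$-Mackey functor with the same underlying coefficient system. By Proposition~\ref{prop:injdim} the two have the same injective dimension, and the inequality follows.

The complete transfer system gives a semisimple category \cite{GM,TW}. If $\cO$ is not complete, then by transitivity some subgroup $L$ has a maximal subgroup $K$ with $K\not\to L$. Consider the following property of a Mackey functor: the image of $r^L_K$ lies in the sum of the images of the transfers to $K$ from proper subgroups.

This property holds for $IF$ when $F$ is supported on subgroups of a single order $m$. Indeed, if $m=|L|$ then $IF(K)=0$. Otherwise $IF(L)$ is spanned by transfers from proper subgroups $J\to L$. No $L$-conjugate of such a $J$ contains $K$, since $K$ is maximal and $K\not\to L$, so the double coset formula gives the property.

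If the global dimension were zero, the filtration above would split, and every Mackey functor would have the property. But it fails for $A_L$. There the identity restricts to the basis element $G/L\leftarrow G/K\xrightarrow{=}G/K$, whereas transfers from proper subgroups of $K$ involve only basis spans whose middle orbit has stabilisers of order less than $|K|$.
\end{proof}

\end{document}
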